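\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1:} \emph{#2}\par\smallskip}

\title{Chromatic uniqueness of complete tripartite graphs\\
and large complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is chromatically unique if it is determined by its chromatic polynomial. Teo and Koh proved in 1990 that complete bipartite graphs with all parts of size at least two have this property, and it is a long-standing problem whether the same is true with $t\ge3$ parts. We settle the case $t=3$ by showing that $K(a,b,c)$ is chromatically unique for all $a,b,c\ge2$. For $a,b\ge2$ we also find every graph with the same chromatic polynomial as $K(a,b,1)$. For $t\ge4$, we prove that a complete $t$-partite graph on $n$ vertices is chromatically unique whenever each part has at least $\varepsilon n$ vertices and $n$ is large in terms of $t$ and $\varepsilon$. In particular, for each fixed $t$, almost all complete $t$-partite graphs are chromatically unique.
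\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. By a \emph{$q$-coloring} of a graph $G$ we mean a proper vertex coloring with colors from $[q]=\{1,\dots,q\}$, and the \emph{chromatic polynomial} $P_G(q)$ counts these colorings. Two graphs are \emph{chromatically equivalent} if they have the same chromatic polynomial, and $G$ is \emph{chromatically unique} if every graph equivalent to $G$ is isomorphic to $G$. We write $K(n_1,\dots,n_t)$ for the complete $t$-partite graph with parts of sizes $n_1,\dots,n_t$.

The search for chromatically unique graphs began with Chao and Whitehead \cite{CW}, and is surveyed in \cite{DKT,KT}. One of its best known results concerns complete bipartite graphs.

\begin{theorem}[\cite{TK}]
If $a,b\ge2$, then $K(a,b)$ is chromatically unique.
\end{theorem}

Parts of size one must be excluded, because the star $K(a,1)$ is equivalent to every tree on $a+1$ vertices. With more than two parts, the corresponding question has remained open; see for instance \cite{Gein18}.

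\begin{problem}\label{prob}
Is $K(n_1,\dots,n_t)$ chromatically unique whenever $t\ge3$ and $n_1,\dots,n_t\ge2$?
\end{problem}

Positive answers are known when the parts are close in size. Let $k$ be the largest difference between two part sizes. Chao and Novacky \cite{CN} treated $k\le1$, and the answer is now known for $k\le4$ (see the references in \cite{Gein18}). Zhao, Li, Liu, and Ye \cite{ZLLY} allowed any $k$, provided that the smallest part has size of order at least $tk^2$. The case $t=3$ has been studied the most. Liu, Zhao, and Ye \cite{LZY} settled it when the two largest parts are equal, Chia and Ho \cite{CH14} when they differ by one, and Gein \cite{Gein18,Gein21} when $k\le5$.

Our first result solves Problem~\ref{prob} completely for $t=3$.

\begin{theorem}\label{thm:three}
If $a,b,c\ge2$, then $K(a,b,c)$ is chromatically unique.
\end{theorem}

The proof also handles a part of size one. Chia and Ho \cite{CH09} asked for the graphs equivalent to $K(a,b,1)$, and these were found for $|a-b|\le2$ in \cite{CH09,CH14,ND}. The \emph{join} of two graphs is their disjoint union together with all edges between them.

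\begin{theorem}\label{thm:one}
Let $a,b\ge2$. A graph is chromatically equivalent to $K(a,b,1)$ if and only if it is the join of a tree on $a+1$ vertices with an independent set of size $b$, or the join of a tree on $b+1$ vertices with an independent set of size $a$.
\end{theorem}

For $t\ge4$ we do not solve Problem~\ref{prob} in full, but we answer it for all large graphs whose parts have comparable sizes. For fixed $t$, this extends the admissible differences between part sizes from order $\sqrt n$ in \cite{ZLLY} to order $n$.

\begin{theorem}\label{thm:many}
For all $t\ge2$ and $\varepsilon>0$ there is an $n_0$ with the following property. If $n=n_1+\dots+n_t\ge n_0$ and $n_i\ge\varepsilon n$ for all $i$, then $K(n_1,\dots,n_t)$ is chromatically unique.
\end{theorem}

Only an $O_t(\varepsilon)$ fraction of the complete $t$-partite graphs on $n$ vertices have a part smaller than $\varepsilon n$. Hence, for fixed $t$, the fraction that are chromatically unique tends to $1$.

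Section~\ref{sec:background} records the tools we use and outlines the arguments. Theorems~\ref{thm:three} and~\ref{thm:one} are proved in Section~\ref{sec:three}, and Theorem~\ref{thm:many} is proved independently in Section~\ref{sec:many}. The last section discusses the cases that remain open.

\section{Background}\label{sec:background}

Write $N(H)$ for the number of induced subgraphs of $G$ isomorphic to $H$. Let $W=K(2,2,1)$ be the wheel with four spokes, and let $W^-$ be $W$ with one spoke deleted. Put
\[
T=N(K_3),\qquad Q=N(C_4),\qquad R=N(K(2,3))+2N(W^-)+3N(W)-N(C_5).
\]
We need Farrell's formulas for the leading coefficients of $P_G$, in the case that $G$ has no $K_4$.

\begin{theorem}[\cite{Farrell}]\label{thm:farrell}
Let $G$ be a $K_4$-free graph with $n$ vertices and $m$ edges, and let $c_i$ be the coefficient of $q^{n-i}$ in $P_G(q)$. Then $c_1=-m$, $c_2=\binom m2-T$, and
\[
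c_3=-\binom m3+(m-2)T+Q,\qquad
c_4=\binom m4-\binom{m-2}2T+\binom T2-(m-3)Q+R.
\]
In particular, chromatically equivalent $K_4$-free graphs have the same $n,m,T,Q$, and $R$.
\end{theorem}

A graph of chromatic number $t$ is \emph{uniquely $t$-colorable} if it has only one partition into $t$ independent sets. Every graph $G$ equivalent to a complete $t$-partite graph has this property, since $P_G(t-1)=0$ and $P_G(t)=t!$. As is well known, any two classes of the partition then induce a connected graph, for otherwise we could exchange the two colors on one component.

Call a vertex set $U$ in an $n$-vertex graph $G$ \emph{sparse} if $G[U]$ has maximum degree at most $\sqrt n$. The next lemma is a simple case of the container method of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:containers}
Every $n$-vertex graph has a family of $e^{o(n)}$ sparse sets such that each independent set lies in a member of the family.
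\end{lemma}

\begin{proof}
Order the vertices. Given an independent set $S$, start with $U=V(G)$. While $U$ is not sparse, let $u$ be the first vertex of degree more than $\sqrt n$ in $G[U]$. If $u\notin S$, delete $u$ from $U$. If $u\in S$, record $u$ and delete its neighbors from $U$. The final set is sparse, contains $S$, and is determined by the at most $\sqrt n$ recorded vertices.
\end{proof}

Logarithms are natural, $H$ denotes entropy, and $I$ denotes mutual information. We use their basic properties and the inequalities of Fano and Pinsker, for which see \cite{CT}. We also use the following form of the Donsker--Varadhan inequality: if $\E e^{g(U,y)}\le Z$ for every fixed $y$, then
\begin{equation}\label{eq:DV}
I(U;Y)\ge\E g(U,Y)-\log Z.
\end{equation}

To prove Theorems~\ref{thm:three} and~\ref{thm:one}, we find an inequality in $n,m,T,Q,R$ that is valid for uniquely $3$-colorable graphs and tight for every complete tripartite graph. By Theorem~\ref{thm:farrell} it is also tight for every equivalent graph, and the equality case is easy to analyze. Counting $4$-cycles is likewise central to the bipartite case \cite{DKT,TK}. Here we count the ways to extend a $4$-cycle by a fifth vertex.

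Theorem~\ref{thm:many} uses values of $P_G$ instead of coefficients. Comparing $P_G(q)$ for constant $q$ and for $q$ linear in $n$ reveals the sizes of the color classes of $G$ up to $o(n)$. Comparing $P_G(q)$ with $P_G(2q)$, for a constant $q$ chosen by Diophantine approximation, then lets us remove the error.

\section{Complete Tripartite Graphs}\label{sec:three}

Call $(C,v)$ a \emph{bad pair} if $C$ is an induced $4$-cycle, $v$ is a vertex outside $C$, and no two opposite vertices of $C$ are both adjacent to $v$. Both theorems follow from the next lemma.

\begin{lemma}\label{lem:main}
Let $G$ be a uniquely $3$-colorable graph with $n$ vertices, $m$ edges, and at least one triangle. Then
\begin{equation}\label{eq:main}
3R\le(n-4)Q+2T(m-2n+3).
\end{equation}
Equality holds if $G$ is complete tripartite. Whenever equality holds, $G$ has no bad pair, and any two color classes induce a tree or a complete bipartite graph.
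\end{lemma}

\begin{proof}
Let $M_1,M_2,M_3$ be the color classes. Each graph $G_{ij}=G[M_i\cup M_j]$ is connected, so $\rho_{ij}=|E(G_{ij})|-|M_i|-|M_j|+1$ is nonnegative, and is zero exactly when $G_{ij}$ is a tree. Put
\[
\rho=\rho_{12}+\rho_{13}+\rho_{23}=m-2n+3.
\]

There are $(n-4)Q$ pairs consisting of an induced $4$-cycle and a vertex outside it. Let $D$ be the number of bad ones. Any other pair induces $K(2,3)$, $W^-$, or $W$, according as the vertex has two, three, or four neighbors on the cycle. These graphs contain three, two, and one such pairs, respectively. Therefore
\[
(n-4)Q=D+3N(K(2,3))+2N(W^-)+N(W),
\]
which gives
\begin{equation}\label{eq:gap}
(n-4)Q+2T\rho-3R=D+3N(C_5)+2\bigl(T\rho-2N(W^-)-4N(W)\bigr).
\end{equation}
To see that the last term is nonnegative, let $L$ be the number of pairs $(\Delta,C)$ in which $\Delta$ is a triangle, $C$ is a $4$-cycle in one of the graphs $G_{ij}$, and $\Delta$ and $C$ share an edge. Each such pair covers exactly five vertices.

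\claim{1}{$2N(W^-)+4N(W)\le L$.}

The rim of an induced $W$ avoids the color of the hub, so it lies in some $G_{ij}$. It shares an edge with each of the four triangles of $W$, which gives four pairs.

Label an induced $W^-$ so that its triangles are $xuv$ and $yuv$ and its other edges are $xw$ and $yw$. Then $x$ and $y$ have the same color, and $w$ has the color of $u$ or of $v$, say of $u$. The cycle $xuyw$ lies in some $G_{ij}$ and shares an edge with both triangles, which gives two pairs. Different induced subgraphs give different pairs, and the claim follows.

\claim{2}{Every edge $xy$ of $G_{ij}$ lies in at most $\rho_{ij}$ of the $4$-cycles of $G_{ij}$. Hence $L\le T\rho$.}

Since $G_{ij}$ is bipartite, a $4$-cycle through $xy$ is determined by its edge opposite to $xy$. Delete all these opposite edges. The ends of each deleted edge are still joined by a path through $x$ and $y$, so the graph stays connected. Thus at most $\rho_{ij}$ edges were deleted. Every triangle has one edge in each $G_{ij}$, so it belongs to at most $\rho$ of the pairs counted by $L$.

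\medskip
The two claims and \eqref{eq:gap} prove \eqref{eq:main}. In $K(a,b,c)$ we have $D=N(C_5)=N(W^-)=0$, and
\[
4N(W)=abc\bigl((a-1)(b-1)+(a-1)(c-1)+(b-1)(c-1)\bigr)=T\rho,
\]
so equality holds for this graph.

Finally, suppose that equality holds for $G$. Then $D=0$ and $L=T\rho$. If $G_{ij}$ is not a tree, then $\rho_{ij}>0$, and since $T>0$, equality in Claim~2 shows that $G_{ij}$ contains a $4$-cycle. Extend this cycle to a maximal complete bipartite subgraph of $G_{ij}$, with sides $A\subseteq M_i$ and $B\subseteq M_j$. Suppose that $v\in M_i\setminus A$. Any two vertices of $A$ and any two of $B$ form an induced $4$-cycle, and $v$ has no neighbor in $A$. As there is no bad pair, $v$ is adjacent to all of $B$, contradicting maximality. Thus $A=M_i$, and similarly $B=M_j$.
\end{proof}

Let $G$ be equivalent to $K(a,b,c)$, where $a,b,c\ge1$. Then $G$ is uniquely $3$-colorable, and hence $K_4$-free. By Theorem~\ref{thm:farrell},
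\begin{equation}\label{eq:sym}
n=a+b+c,\qquad m=ab+ac+bc,\qquad T=abc,
\end{equation}
and $G$ attains equality in \eqref{eq:main}. Note that \eqref{eq:sym} determines the multiset $\{a,b,c\}$, so equivalent complete tripartite graphs are isomorphic. We keep the notation $M_i$, $G_{ij}$, and $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Suppose that some $G_{ij}$ is a tree, say $G_{12}$. The neighborhood of each $z\in M_3$ induces a nonempty forest, so $z$ lies in at most $\deg(z)-1$ triangles. Every triangle meets $M_3$, and hence
\[
T\le m-|E(G_{12})|-|M_3|=m-n+1.
\]
But \eqref{eq:sym} gives $T-m+n-1=(a-1)(b-1)(c-1)>0$. So by Lemma~\ref{lem:main} all three graphs $G_{ij}$ are complete bipartite. Thus $G$ is complete tripartite, and $G\cong K(a,b,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Knowing a chromatic polynomial is the same as knowing, for every $j$, the number of partitions into $j$ nonempty independent sets. Hence the chromatic polynomial of a join depends only on those of its two factors. In particular, the join of a tree on $r+1$ vertices with an independent set of size $s$ is equivalent to $K(r,s,1)$. It therefore suffices to show that any $G$ equivalent to $K(a,b,1)$ is such a join with $r,s\ge1$, since \eqref{eq:sym} then forces $\{r,s\}=\{a,b\}$.

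We have $\rho=(a-1)(b-1)>0$, so we may assume that $G_{12}$ is not a tree. By Lemma~\ref{lem:main} it is complete bipartite, with $|M_1|,|M_2|\ge2$. At least one of $G_{13},G_{23}$ is a tree, since otherwise $G$ would be complete tripartite with no part of size one. If exactly one of them is a tree, then $G$ is the join of this tree with the remaining class.

Suppose then that both are trees. Each $z\in M_3$ is adjacent to all of $M_1$ or to all of $M_2$, for otherwise a $4$-cycle of $G_{12}$ through a non-neighbor of $z$ in each class would form a bad pair with $z$. As trees have no $4$-cycles, at most one vertex of $M_3$ is adjacent to all of $M_1$, and at most one to all of $M_2$. So $|M_3|\le2$.

If $|M_3|=2$, write $M_3=\{z_1,z_2\}$, where $z_i$ is adjacent to all of $M_i$. Then $z_1$ has a non-neighbor $w\in M_2$, and for distinct $u,u'\in M_1$ the cycle $z_1uwu'$ is induced. The vertex $z_2$ is not adjacent to $z_1$, and it is not adjacent to both $u$ and $u'$ because $G_{13}$ is a tree. This is a bad pair, a contradiction. Hence $|M_3|=1$. Since $G_{13}$ and $G_{23}$ are connected, $G$ is the join of the star $G_{13}$ with $M_2$.
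\end{proof}

\section{Graphs with More Parts}\label{sec:many}

Suppose that Theorem~\ref{thm:many} fails. Then there is a sequence of equivalent, nonisomorphic graphs $G$ and $K=K(n_1,\dots,n_t)$ with $n\to\infty$ and $n_i/n\to a_i>0$. We pass to subsequences freely. Let $M_1,\dots,M_t$ be the unique partition of $V=V(G)$ into $t$ independent sets, and let $m_i=|M_i|$. We will show that the $m_i$ are a permutation of the $n_i$ for large $n$. Then $G$ is isomorphic to a spanning subgraph of $K$ with as many edges as $K$, which is the desired contradiction.

Put $a=(a_1,\dots,a_t)$ and $h=H(a)=-\sum a_i\log a_i$. We write $\|U\|=|U|/n$, and $\E_v$ for the average over $v\in V$. The notations $o(\cdot)$ and $\Omega(n)$ refer to $n\to\infty$ with all other parameters fixed, and $A\approx B$ means $|A/B-1|\le e^{-\Omega(n)}$. The constants in $O(\cdot)$ do not depend on the parameters $q,x,\theta,s,B$ below, unless we say otherwise.

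The \emph{profile} of a map $\phi:[q]\to[t]$ is the vector with entries $q_i=|\phi^{-1}(i)|$. For $q\ge t$ let
\[
F_a(q)=\max\Bigl\{\sum_i a_i\log q_i:\ q_1,\dots,q_t\text{ are positive integers with sum }q\Bigr\}.
\]
We call $\phi$ and its profile \emph{optimal} if they attain this maximum. Over the reals the maximum is at $q_i=a_iq$, and rounding costs only a second-order term. Thus
\begin{equation}\label{eq:F}
\log q-h-O(q^{-2})\le F_a(q)\le\log q-h.
\end{equation}
Raising $q_i$ from $r$ to $r+1$ gains $a_i/\tau_r$, where
\begin{equation}\label{eq:tau}
\tau_r=\frac1{\log(1+1/r)}=r+\frac12-\frac1{12r}+O(r^{-2}).
\end{equation}
Since $\tau_r$ is increasing, the optimal profiles are obtained from $(1,\dots,1)$ by making the $q-t$ raises with the smallest values of $\tau_r/a_i$, with ties broken arbitrarily.

\begin{lemma}\label{lem:K}
For fixed $q\ge t$,
\begin{equation}\label{eq:smallq}
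P_K(q)\approx\sum_{\phi\text{ optimal}}\ \prod_iq_i^{n_i}=e^{nF_a(q)+o(n)}.
\end{equation}
If $x\in(0,1]$ is fixed and $q=\lfloor xn\rfloor$, then
\begin{equation}\label{eq:largeq}
\tfrac1n\log P_K(q+t)\le\log q-h+xh+O(x^2)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The sum of $\prod q_i^{n_i}$ over all $\phi$ counts the pairs $(\phi,c)$ in which $c$ colors the $i$th part of $K$ from $\phi^{-1}(i)$ for each $i$. Every coloring is counted, and it is counted once if it uses all the colors. For fixed $q$, the pairs in which $c$ misses a color or $\phi$ is not optimal form an exponentially small fraction. This proves \eqref{eq:smallq}.

With $q+t$ colors there are polynomially many profiles, and the profile $(q+t)\beta$ belongs to at most $e^{(q+t)H(\beta)}$ maps. Let $\alpha_i=n_i/n$ and $\delta=\sum|\alpha_i-\beta_i|$. Pinsker's inequality gives $\sum\alpha_i\log\beta_i\le-H(\alpha)-\delta^2/2$, while $H(\beta)\le-\sum\beta_i\log\alpha_i\le H(\alpha)+O(\delta)$. Since $O(x\delta)-\delta^2/2\le O(x^2)$, we obtain \eqref{eq:largeq}.
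\end{proof}

\subsection{An Approximate Partition}

A random sparse set yields many colorings of $G$, and it yields more if it can be recognized from a few of its vertices. Together with \eqref{eq:largeq}, this gives the following bound.

\begin{lemma}\label{lem:entropy}
Fix $\gamma>0$ and $x\in(0,1]$. Let $U$ be a random sparse set with $f(v)=\Pr[v\in U]\ge\gamma$ for all $v$. Form $Y$ by keeping each $v\in U$ independently with probability $p(v)=1/((xn+n^{3/4})f(v))$. Then
\[
\E_v\log f(v)+xI(U;Y)\le-h+xh+O(x^2)+o(1),
\]
where the term $O(x^2)$ is the one in \eqref{eq:largeq}.
\end{lemma}

\begin{proof}
In this proof the implicit constants may depend on $x$ and $\gamma$. Let $q=\lfloor xn\rfloor$, let $\mathbf U=(U_1,\dots,U_q)$ consist of independent copies of $U$, and let $\ell(v)$ be the number of $j$ with $v\in U_j$. Call $\mathbf U$ \emph{typical} if $|\ell(v)-qf(v)|\le n^{2/3}$ for all $v$. By Hoeffding's inequality, this fails with probability at most $\exp(-n^{1/4})$. If $\mathbf U$ is typical, then $1-O(n^{-1/4})\le\ell(v)p(v)\le1$.

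Define a random labeling $c$ as follows. If $\mathbf U$ is typical, then independently each vertex $v$ receives at most one label, taking each $j$ with $v\in U_j$ with probability $p(v)$. Otherwise no vertex is labeled. Then
\[
H(c\mid\mathbf U)\ge\sum_v\log\frac1{p(v)}-o(n)\ge n\log q+\sum_v\log f(v)-o(n).
\]
The pair $(U_j,c^{-1}(j))$ is within total variation distance $\exp(-n^{1/4})$ of $(U,Y)$. Both pairs take at most $4^n$ values, so their mutual informations differ by $o(1)$. As the $U_j$ are independent,
\[
I(\mathbf U;c)\ge\sum_jI(U_j;c^{-1}(j))\ge q\,I(U;Y)-o(n).
\]

Let $Z$ consist of the unlabeled vertices and the ends of all edges whose ends have equal labels. Each $U_j$ spans at most $n^{3/2}$ edges and $p(v)=O(1/n)$, so $\E|Z|=O(n^{3/4})$. Relabeling $Z\cap M_i$ with $q+i$ for each $i$ gives a $(q+t)$-coloring of $G$, which determines $Z$ and the values of $c$ outside $Z$. Hence
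\[
H(c\mid\mathbf U)+I(\mathbf U;c)=H(c)\le\log P_G(q+t)+o(n).
\]
The lemma now follows from \eqref{eq:largeq}.
\end{proof}

\begin{lemma}\label{lem:partition}
There are disjoint sparse sets $V_1,\dots,V_k$ with $\|V_i\|\to b_i>0$, $\sum b_i=1$, and $H(b)=h$. Moreover, there is a constant $\kappa>0$ such that, uniformly over sparse sets $U$,
\begin{equation}\label{eq:stable}
w(U):=\sum_i\frac{|U\cap V_i|}{|V_i|}\le1-\kappa\,d(U)+o(1),
\qquad\text{where }d(U)=\min_i\|U\triangle V_i\|.
\end{equation}
\end{lemma}

\begin{proof}
Choose a distribution $\mu$ on sparse sets that maximizes $\Lambda=\E_v\log f(v)$, where $f(v)=\Pr_\mu[v\in U]$. With independent sets in place of sparse ones, this is the optimization behind K\"orner's graph entropy; see \cite{CKLMS}. Let $\lambda(S)=\frac1n\sum_{v\in S}1/f(v)$. Shifting a small amount of mass to a sparse set $U$ cannot increase $\Lambda$, so $\lambda(U)\le1$. Since $\E_\mu\lambda(U)=1$, equality holds on the support of $\mu$. Applying the inequality to $M_1,\dots,M_t$ gives
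\begin{equation}\label{eq:t}
\lambda(V)=\E_v\frac1{f(v)}\le t.
\end{equation}
Let $\nu$ be the uniform distribution on $\{M_1,\dots,M_t\}$. For fixed $0<x\le1/2$ we will apply Lemma~\ref{lem:entropy} to $\mu_x=(1-x^2)\mu+x^2\nu$, whose marginals are $f_x=(1-x^2)f+x^2/t$. It gives
\begin{equation}\label{eq:mix}
\Lambda+xI(U;Y)\le-h+xh+O(x^2)+o(1)\qquad\text{for }U\sim\mu_x.
\end{equation}

\claim{1}{$\Lambda\to-h$.}

Letting $x\to0$ in \eqref{eq:mix} shows that $\limsup\Lambda\le-h$. Conversely, fix $q$. Given sparse sets $U_1,\dots,U_q$, the uniform distribution on them shows that at most $q^ne^{n\Lambda}$ colorings have their $j$th class inside $U_j$ for all $j$. By Lemma~\ref{lem:containers}, $P_G(q)\le q^ne^{n\Lambda+o(n)}$. Now use \eqref{eq:smallq} and \eqref{eq:F}, and let $q\to\infty$.

\claim{2}{If $U,U'\sim\mu$ are independent, then $\E[\lambda(U\cap U')(1-\lambda(U\cap U'))]\to0$.}

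Sample $U\sim\mu$, and then sample $v,v'$ independently from the probability measure $\lambda|_U$. The vertex $v$ is uniform on $V$. With $f(v,v')=\Pr[v,v'\in U']$, the expectation in the claim equals $\E[f(v)-f(v,v')]$.

We first compare $(U,v,v')$ with the pair $(U,Y)$ in \eqref{eq:mix}. By \eqref{eq:t},
\[
\E_\mu\sum_{u\in U}\Bigl|p(u)-\frac1{xnf(u)}\Bigr|
=\frac1x\E_v\Bigl|\frac{f(v)}{f_x(v)}-1\Bigr|+o(1)=O(x)+o(1),
\]
and $\sum_up(u)^2=o(1)$. So, up to total variation distance $O(x)+o(1)$, the set $U$ has law $\mu$ and $Y$ consists of a Poisson number of independent samples from $\lambda|_U$, with mean $1/x$. Let $Y'$ be a uniformly random ordered pair of distinct elements of $Y$, or a dummy symbol if $|Y|\le1$. Then $(U,Y')$ is within distance $O(x)+o(1)$ of $(U,(v,v'))$.

Fix $B\ge1$ and put $\psi(y)=\min\{B,\log(1/y)\}$. Define $g(U,(u,u'))=\psi(f(u,u'))$ if $u,u'\in U$, and $g=-\infty$ otherwise. Let $g=0$ at the dummy symbol. Then $\E_{\mu_x}e^{g(U,y)}\le1+x^2e^B$ for all $y$. By \eqref{eq:DV}, \eqref{eq:mix}, and Claim~1,
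\[
\E\psi(f(v,v'))-O(Bx)-x^2e^B-o(1)\le I(U;Y')\le I(U;Y)\le h+O(x)+o(1).
\]
Letting $x\to0$ gives $\limsup\E\psi(f(v,v'))\le h$. On the other hand, $\psi(y)\ge\log(1/y)-e^{-B}/y$, so $\liminf\E\psi(f(v))\ge h-te^{-B}$. Since $y-y'\le\psi(y')-\psi(y)+e^{-B}$ for $0\le y'\le y\le1$, we obtain
\[
\limsup\E[f(v)-f(v,v')]\le(t+1)e^{-B}.
\]
As $B$ is arbitrary, the claim follows.

\claim{3}{There are disjoint sparse sets $V_1,\dots,V_k$ with $\|V_i\|\to b_i>0$, $\sum b_i=1$, and $H(b)=h$.}

Sample $U_1,\dots,U_N$ independently from $\mu$, and let $\hat f(v)$ be the fraction of them that contain $v$. By \eqref{eq:t}, the expectation of $\E_v(\hat f/f-1)^2$ is at most $t/N$. If $N\to\infty$ slowly enough, Claim~2 lets us fix a sample such that $\E_v(\hat f/f-1)^2\to0$ and each $\lambda(U_j\cap U_{j'})$ is within $N^{-4}$ of $0$ or $1$. Having intersection close to $1$ is then an equivalence relation on $[N]$.

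For the $i$th equivalence class, let $V_i$ consist of the vertices that lie in all sets of the class and in no other sampled set. The $V_i$ are disjoint and sparse, and they cover $\bigcup U_j$ up to $\lambda$-measure $N^{-2}$. Thus $\lambda(V_i)\to1$, and there are at most $t$ classes by \eqref{eq:t}. Since $\|\cdot\|\le\lambda(\cdot)$ and $\hat f>0$ on all but $o(n)$ vertices, the $V_i$ cover all but $o(n)$ vertices.

On $V_i$ the function $\hat f$ has a constant value $\hat f_i$, and $\hat f_i\lambda(V_i)=\|V_i\|+o(1)$. Pass to a subsequence on which each $\|V_i\|$ has a limit $b_i$, and discard the sets with $b_i=0$. Then $f=b_i+o(1)$ on all but $o(n)$ vertices of $V_i$. By \eqref{eq:t}, $\log f$ is uniformly integrable, so $\Lambda\to\sum b_i\log b_i$. Claim~1 now gives $H(b)=h$.

\claim{4}{These sets satisfy \eqref{eq:stable}.}

Let $\theta\le\frac12\min b_i$ be a small positive constant. It suffices to show that if $S$ is a sequence of sparse sets with $d(S)\to s$ and $w(S)\to1-\delta$, then $\delta\ge\theta s$. This is clear when $s=0$. So assume that $s>0$ and $d(S)=\|S\triangle V_1\|$, and put $x=\theta s$.

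With probability $x^2$, draw $U$ from $\nu$. Otherwise let $U$ be $S,V_1,V_2,\dots,V_k$ with respective probabilities $\theta,b_1-\theta,b_2,\dots,b_k$. Let $J$ record which of these $k+2$ options occurs, and let $\tilde f(v)=\Pr[v\in U]\ge x^2/t$. Using $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, we find that
\[
\E_v\log\tilde f(v)\ge-h-\theta\delta-O(\theta^2s)-o(1),
\qquad H(J)\ge h+\theta\log(1/\theta)-O(\theta).
\]

Define $Y$ as in Lemma~\ref{lem:entropy}, and guess $J$ by choosing a smallest set among $S,V_1,\dots,V_k$ that contains $Y$. Any two of these sets differ in at least $(cs-o(1))n$ vertices, where $c=\min b_i$. If $U$ is one of them and $U'$ is another with $|U'|\le|U|$, then at least half of these vertices lie in $U\setminus U'$. Hence $\Pr[Y\subseteq U'\mid U]\le e^{-c/(2\theta)}+o(1)$. The guess is therefore wrong with probability $O(\theta^2)$, and Fano's inequality gives $I(U;Y)\ge I(J;Y)\ge H(J)-O(\theta)$. Substituting in Lemma~\ref{lem:entropy} yields
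\[
\theta\delta\ge\theta^2s\bigl(\log(1/\theta)-O(1)\bigr).
\]
The implicit constant does not depend on $S$, so a sufficiently small $\theta$ works for every $S$.
\end{proof}

\subsection{The Approximate Class Sizes}

For constant $q$ we count colorings through lists of allowed colors, much as in \cite{LPS}. A \emph{template} is a tuple $(U_1,\dots,U_q)$ of sparse sets. It \emph{contains} a coloring $c$ if $c^{-1}(j)\subseteq U_j$ for all $j$. Its \emph{value} is $\E_v\log\ell(v)$, where $\ell(v)$ is the number of $j$ with $v\in U_j$. A template of value $y$ contains at most $e^{ny}$ colorings.

By Lemma~\ref{lem:containers}, we can assign to every $q$-coloring a template containing it, using only $e^{o(n)}$ templates. For any such assignment and any fixed $\eta>0$, \eqref{eq:smallq} shows that all but an exponentially small fraction of the colorings receive a template of value at least $F_a(q)-\eta$. Call a template \emph{heavy} if its value is at least $F_a(q)-q^{-2}$.

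\begin{lemma}\label{lem:template}
Let $q$ be a large constant and let $(U_1,\dots,U_q)$ be heavy. Choose $\phi:[q]\to[k]$ with $d(U_j)=\|U_j\triangle V_{\phi(j)}\|$, and let $q_i=|\phi^{-1}(i)|$ and $D=\sum_jd(U_j)$. Then $D=O(1/q)$, and the value of the template is at most
\[
\sum_ib_i\log q_i-\frac{\kappa D}{2q}+o(1).
\]
\end{lemma}

\begin{proof}
Let $\ell_i$ be the average of $\ell$ on $V_i$. By concavity, the value is at most $\sum b_i\log\ell_i+o(1)$. By \eqref{eq:stable},
\[
\Sigma:=\sum_i\ell_i=\sum_jw(U_j)\le q-\kappa D+o(1).
\]
Pinsker's inequality gives $\sum b_i\log\ell_i\le\log\Sigma-h-\frac12(\sum|b_i-\ell_i/\Sigma|)^2$. Since the template is heavy, \eqref{eq:F} implies that $D=O(1/q)$ and $\ell_i=b_iq+O(1)$. Also $\ell_i-q_i=O(D)$, so $b_i/q_i=1/q+O(q^{-2})$. Therefore
\[
\sum_ib_i\log\frac{\ell_i}{q_i}\le\sum_i\frac{b_i}{q_i}(\ell_i-q_i)
\le-\frac{\kappa D}q+O(D/q^2)+o(1),
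\]
which suffices for large $q$.
\end{proof}

\begin{lemma}\label{lem:sizes}
We have $k=t$ and, after relabeling, $b_i=a_i$ and $\|M_i\triangle V_i\|\to0$ for all $i$.
\end{lemma}

\begin{proof}
Define $F_b$ in the same way as $F_a$. We begin by bounding a family of disjoint subgraphs, each of which costs a constant factor in the number of colorings. This device is used for cycles and paths in \cite{EEFH,GS}.

\claim{1}{There is a set $X\supseteq V\setminus\bigcup V_i$ of size $o(n)$ such that each $V_i\setminus X$ is independent.}

Take a maximal matching in each $G[V_i]$. It suffices to show that they have $o(n)$ edges in total. Suppose that they have at least $\beta n$ along a subsequence, where $\beta>0$. In a heavy template, all but at most $Dn$ of these edges avoid $\bigcup_j(U_j\triangle V_{\phi(j)})$. The ends of such an edge have the same allowed colors, so the edge reduces the number of colorings by a factor of at most $1-1/q$. By Lemma~\ref{lem:template}, it follows that
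\[
F_a(q)\le\log q-h-\beta/q+O(q^{-2}).
\]
For large $q$ this contradicts \eqref{eq:F}.

\claim{2}{$F_a(q)=F_b(q)$ for all large $q$.}

Lemma~\ref{lem:template} gives $F_a(q)\le F_b(q)$. For the converse, modify the template assigned to each coloring $c$ by deleting from $U_j$ all neighbors of $X\cap c^{-1}(j)$. It still contains $c$, and there are still only $e^{o(n)}$ templates. So some $c$ receives a heavy template. Put $v\in X$ into $X_i$ if $\phi(c(v))=i$, and let $Z_i$ be the set of vertices of $V_i\setminus X$ with a neighbor in $X_i$. Then $\sum\|Z_i\|\le D=O(1/q)$. As $q$ is arbitrary, some partition $X_1,\dots,X_k$ of $X$ has $\sum\|Z_i\|=o(1)$.

Now take disjoint sets of colors of sizes $q_1,\dots,q_k\ge t$. Using the $i$th set, color $X_i\cup Z_i$ properly, which is possible because $G$ is $t$-colorable, and color $V_i\setminus(X\cup Z_i)$ arbitrarily. Every such choice is proper. Hence $P_G(q)\ge e^{nF_b(q)-o(n)}$ for large $q$, as required.

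\claim{3}{The vectors $a$ and $b$ agree up to order.}

The reciprocals of the differences $F_a(q+1)-F_a(q)$ list the multiset $\{\tau_r/a_i:r\ge1,\ i\in[t]\}$ in nondecreasing order. By Claim~2, this multiset agrees with $\{\tau_r/b_i\}$ apart from finitely many elements. Cancel the entries common to $a$ and $b$, with multiplicity. If any entries remain, let $\xi$ be the smallest. It occurs in only one of the two vectors. By \eqref{eq:tau},
\[
\lim_{y\to\infty}\frac1y\sum_{r:\ \tau_r/\alpha\le y}\cos(2\pi\xi\tau_r/\alpha)=
\begin{cases}-\xi&\text{if }\alpha=\xi,\\ 0&\text{if }\alpha>\xi.\end{cases}
\]
Summing over the remaining entries $\alpha$ of each vector gives two different limits, a contradiction.

\medskip
Finally, $\sum_{j=1}^tw(M_j)=k=t$, so \eqref{eq:stable} forces $d(M_j)\to0$ for each $j$. The $M_j$ are disjoint, so they are close to distinct sets $V_i$.
\end{proof}

\subsection{The Exact Class Sizes}

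Given $\phi:[q]\to[t]$ and a coloring $c$ of $G$, call $v\in M_i$ \emph{misplaced} if $\phi(c(v))\ne i$. Exactly $\prod q_i^{m_i}$ colorings have no misplaced vertex. We show that, for optimal $\phi$, these account for nearly all colorings of $G$.

\begin{lemma}\label{lem:exact}
For every sufficiently large constant $q$, we have
$P_G(q)\approx\sum_{\phi\text{ optimal}}\prod_iq_i^{m_i}$.
\end{lemma}

\begin{proof}
Let $\mathcal C_\eta(\phi)$ be the set of colorings with at most $\eta n$ misplaced vertices. We use the following estimate twice. Let $\phi$ be optimal, let $j$ be a color, and let $Z\subseteq M_{\phi(j)}$ have at least $\beta n$ vertices. The number of members of $\mathcal C_\eta(\phi)$ that use $j$ at most $\eta n$ times on $Z$ is at most
\begin{equation}\label{eq:rare}
\sum_{r\le2\eta n}\binom nrq^r\cdot(1-1/q)^{(\beta-2\eta)n}\prod_iq_i^{m_i}
\le e^{-\Omega(n)}P_G(q),
\end{equation}
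provided that $\eta$ is small in terms of $q$ and $\beta$. Here we first chose and colored the vertices that are misplaced or are in $Z$ with color $j$, and then used $m_i/n\to a_i$.

\claim{1}{If $q$ is large and $\eta>0$ is small in terms of $q$, then $P_G(q)\approx\sum_{\phi\text{ optimal}}|\mathcal C_\eta(\phi)|$.}

Let $\eta'>0$ be small in terms of $q$ and $\eta$. By Lemma~\ref{lem:template}, a template of value at least $F_a(q)-\eta'$ has $\phi$ optimal and $D\le\eta/2$. By Lemma~\ref{lem:sizes}, all of its colorings lie in $\mathcal C_\eta(\phi)$. So these sets cover all but an exponentially small fraction of the colorings. If $c\in\mathcal C_\eta(\phi)\cap\mathcal C_\eta(\phi')$ and $\phi(j)\ne\phi'(j)$, then $c$ uses $j$ at most $\eta n$ times on $M_{\phi(j)}$. The overlaps are therefore negligible by \eqref{eq:rare}.

\claim{2}{There is a $\beta>0$ such that every vertex has at least $\beta n$ neighbors in each class $M_i$ other than its own.}

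By Dirichlet's approximation theorem, there are arbitrarily large $q$ and integers $q_i$ with $|q_i-a_iq|\le1/(8t)$. Then $\sum q_i=q$, and \eqref{eq:tau} gives $\tau_{q_i-1}/a_i<q<\tau_{q_i}/a_i$ for all $i$. So $(q_i)$ is the only optimal profile for $q$ colors. In the same way, $(2q_i)$ is the only one for $2q$ colors.

Fix $\phi$ with profile $(q_i)$, and define $\phi'$ on the $2q$ colors $[q]\times\{1,2\}$ by $\phi'(j,1)=\phi'(j,2)=\phi(j)$. The size of $\mathcal C_\eta(\phi)$ depends only on the profile. Comparing Claim~1 with \eqref{eq:smallq}, we get for small $\eta$ that
\[
|\mathcal C_\eta(\phi')|\approx\prod_i(2q_i)^{n_i}\approx2^n|\mathcal C_\eta(\phi)|.
\]
By choosing a second coordinate at each vertex, the members of $\mathcal C_\eta(\phi)$ produce $2^n|\mathcal C_\eta(\phi)|$ distinct members of $\mathcal C_\eta(\phi')$. In none of these does an edge join the colors $(j,1)$ and $(j,2)$. So only an exponentially small fraction of $\mathcal C_\eta(\phi')$ has such an edge. By symmetry, the same holds for any two colors with equal images under $\phi'$.

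Thus $\phi'\circ c$ is a $t$-coloring of $G$ for all but an exponentially small fraction of the $c\in\mathcal C_\eta(\phi')$. The classes of this $t$-coloring must be $M_1,\dots,M_t$. Since at most $\eta n$ vertices are misplaced, none are.

Now suppose that $v\in M_i$ has $r$ neighbors in $M_{i'}$, where $i'\ne i$. Give $v$ a fixed color from $(\phi')^{-1}(i')$, and misplace no other vertex. The ratio of the number of such colorings to the number with no misplaced vertex is $\frac1{2q_i}(1-\frac1{2q_{i'}})^r$. This ratio is at most $e^{-\Omega(n)}$, uniformly in $v$, which proves the claim.

\medskip
Finally, let $q$ be any large constant and let $\phi$ be optimal. If $v$ is misplaced and has color $j$, then $j$ is absent from the at least $\beta n$ neighbors of $v$ in $M_{\phi(j)}$. By \eqref{eq:rare} and a union bound over $v$ and $j$, such colorings make an exponentially small contribution to the sum in Claim~1 when $\eta$ is small.
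\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Let $\alpha$ be an entry of $a$, and let $S=\{i:a_i=\alpha\}$. It suffices to show that $(m_i)_{i\in S}$ is a permutation of $(n_i)_{i\in S}$ for large $n$.

We first choose a large $r$ such that $\tau_r/\alpha\ne\tau_{r'}/a_i$ for all $i\notin S$ and all $r'$. To see that this is possible, suppose that $\tau_{r'}=\sigma\tau_r$, where $\sigma=a_i/\alpha\ne1$. By \eqref{eq:tau},
\[
r'+\tfrac12-\sigma\bigl(r+\tfrac12\bigr)=\frac{\sigma^{-1}-\sigma}{12r}+O(r^{-2}).
\]
For large $r$ the right side is nonzero and tends to zero. If $\sigma$ is rational, this can happen for only finitely many $r$. If $\sigma$ is irrational, equidistribution shows that such $r$ have density zero. So a suitable $r$ exists.

By the description of the optimal profiles, there is a $q$ whose unique optimal profile has $q_i=r$ for all $i\in S$, and which has the following further property. For $1\le j\le|S|$, the optimal profiles for $q+j$ colors arise by raising any $j$ of these entries to $r+1$. For given $j$, each of these profiles belongs to the same number of maps. Compare Lemma~\ref{lem:exact} with \eqref{eq:smallq} at $q+j$, and divide by the same relation at $q$. With $z=1+1/r$, this gives
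\[
e_j(z^{m_i}:i\in S)\approx e_j(z^{n_i}:i\in S),
\]
where $e_j$ is the $j$th elementary symmetric polynomial.

All the exponents lie in an interval $[N,N+N']$ with integer ends and $N'=o(n)$. After multiplication by $(r^{N'}z^{-N})^j$, both sides are positive integers of size $e^{o(n)}$. Their ratio is within $e^{-\Omega(n)}$ of $1$, so they are equal for large $n$. This holds for every $j$, and so the multisets $\{z^{m_i}:i\in S\}$ and $\{z^{n_i}:i\in S\}$ coincide. This completes the proof.
\end{proof}

\section{Closing Remarks}

Problem~\ref{prob} remains open in general for $t\ge4$. The argument of Section~\ref{sec:three} does not extend directly, because in the presence of $4$-cliques the coefficient $c_3$ determines only $Q-2N(K_4)$. It would be interesting to find an analogue of Lemma~\ref{lem:main} for uniquely $4$-colorable graphs.

The proof of Theorem~\ref{thm:many} passes to subsequences and gives no explicit value of $n_0$. It also needs parts of linear size. With a constant number of colors, a part of size $o(n)$ is almost always monochromatic. It then behaves like a part of size one, for which uniqueness can fail. The following weakening of Problem~\ref{prob} is a natural next step.

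\begin{conjecture}
For every $t\ge4$ there is an $N$ such that $K(n_1,\dots,n_t)$ is chromatically unique whenever $n_1,\dots,n_t\ge N$.
\end{conjecture}

\end{document}
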